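\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newenvironment{pf}{\begin{proof}[\sc Proof]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ad}{\operatorname{ad}}
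\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q_i}}
\newcommand{\hloop}{U_\hbar(L\g)}
\newcommand{\Yhg}{Y_\hbar(\g)}

\begin{document}

\title[Yangians and quantum loop algebras: a direct proof]
{A direct proof of the formal isomorphism between Yangians and quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gautam and Toledano Laredo found an explicit homomorphism from the quantum loop
algebra of a semisimple Lie algebra to its completed Yangian, and proved that it
is an isomorphism after completion. We give a short proof of their theorem from
the defining relations alone. It needs no PBW theorem, flatness, coproduct or
finite--dimensional representations, and it proves Drinfeld's degeneration
theorem along the way. The same proof applies to every symmetrisable generalised
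Cartan matrix.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

This paper concerns the relation between the quantum loop algebra $\hloop$ and
the Yangian $\Yhg$ of a complex semisimple Lie algebra $\g$. Drinfeld stated in
\cite{D1}, and Guay and Ma proved in \cite{GM}, that $\Yhg$ is the associated
graded of $\hloop$ for the powers of the ideal $\J$ of evaluation at $\hbar=0$,
$z=1$. Gautam and Toledano Laredo \cite{GTL1} lifted this degeneration to an
explicit isomorphism of completed algebras.

\subsection{}\label{ss:earlier}

Their formulae are elementary, but the proof in \cite{GTL1} draws on a good deal
of structure theory.
\begin{enumerate}
\item The PBW theorem for $\Yhg$ is used to construct shift and straightening
operators.
\item The commutator of a raising and a lowering generator is identified by
evaluating it on a separating family of universal Drinfeld polynomials.
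\item The $q$--Serre relations are checked on finite--dimensional
representations. These separate the elements of $\Yhg$ by an argument of
Drinfeld, which uses the coproduct and the Lie bialgebra ideals of $\g[s]$.
\item Bijectivity is deduced from the flatness of both algebras and of their
completions.
\end{enumerate}
Later variants also pass through auxiliary realisations. The analytic version
\cite{GTL2} is carried out on integrable representations. For toroidal algebras,
Bershtein and Tsymbaliuk \cite{BT} obtain the Serre relations from faithful
representations or from shuffle algebras.

\subsection{}\label{th:main}

Our purpose is to prove the main theorem of \cite{GTL1} without any of these
tools. Let $\wh{\Yhg}$ be the completion of $\Yhg$ by degree. The generators and
subalgebras which appear below are recalled in Section \ref{se:definitions}.

\begin{thm}[{\cite[Thm.~1.4]{GTL1}}]
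The formulae of \S\ref{ss:formulae} define an algebra homomorphism
$\Phi:\hloop\to\wh{\Yhg}$, and the following hold.
\begin{enumerate}
\item $\Phi$ is defined over $\Q[[\hbar]]$, in either of the two normalisations
given in \S\ref{ss:formulae}.
\item $\Phi$ extends to an isomorphism $\varprojlim\hloop/\J^n\to\wh{\Yhg}$.
\item The associated graded of $\Phi$ is inverse to Drinfeld's degeneration map
$\Yhg\to\gr_\J\hloop$.
\item $\Phi$ sends $U_\hbar(L\h)$ to $\wh{Y_\hbar(\h)}$, and exponentiates the
roots of Drinfeld polynomials.
\item $\Phi$ sends $U_\hbar(L\Lb_\pm)$ to $\wh{Y_\hbar(\Lb_\pm)}$.
\item $\Phi$ sends $U_\hbar(L\Lsl_2^i)$ to $\wh{Y_\hbar(\Lsl_2^i)}$ for each
vertex $i$ of the Dynkin diagram.
\end{enumerate}
\end{thm}

\subsection{}\label{ss:formulae}

Define $t_{i,r}$ by
$\hbar\sum_{r\geq0}t_{i,r}u^{-r-1}=\log(1+\hbar\sum_{r\geq0}\xi_{i,r}u^{-r-1})$,
and put
\begin{gather*}
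B_i(s)=\hbar\sum_{r\geq0}t_{i,r}\frac{s^r}{r!},\qquad
G(u)=\log\frac{u}{e^{u/2}-e^{-u/2}},\\
\gamma_i(u)=-B_i(-\partial_u)G'(u),\qquad
g_i^\pm(u)=c_i^\pm\exp\bigl(\gamma_i(u)/2\bigr).
\end{gather*}
Here $c_i^\pm$ are any power series in $\hbar$ with
$c_i^+c_i^-=\hbar/(q_i-q_i^{-1})$. For a series $f=\sum f_ru^r$, write
$x_i^\pm[f]=\sum f_r\,x^\pm_{i,r}$. The map $\Phi$ is given, for $r\neq0$ and
$k\in\Z$, by
\begin{equation}\label{eq:Phi}
\Phi(H_{i,0})=\frac{t_{i,0}}{d_i},\qquad
\Phi(H_{i,r})=\frac{B_i(r)}{q_i-q_i^{-1}},\qquad
\Phi(X^\pm_{i,k})=x_i^\pm\bigl[e^{ku}g_i^\pm(u)\bigr].
\end{equation}

The choice $c_i^+=c_i^-$ gives the map of \cite[\S1.5]{GTL1}. It has rational
coefficients when the Yangian is presented on the generators $\xi_{i,r}$ and
$d_i^{-1/2}x^\pm_{i,r}$. The choice $c_i^+=1$ has rational coefficients in the
generators $\xi_{i,r},x^\pm_{i,r}$ themselves.

\subsection{}

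Nothing in our proof requires the Cartan matrix to be of finite type. We prove
Theorem \ref{th:main} for the algebras defined by the same relations from any
symmetrisable generalised Cartan matrix. In that generality,
\cite[\S1.6]{GTL1} obtains the homomorphism $\Phi$ under two assumptions: that
$a_{ij}a_{ji}\leq3$ for $i\neq j$, and that the Yangian has a PBW basis. Both
can be dropped.

\subsection{}

The four steps listed in \S\ref{ss:earlier} are replaced as follows.
\begin{enumerate}
\item We only ever deduce identities in the Yangian from identities between
power series, never the converse. This needs no linear independence.
\item The commutator is identified by the residue theorem, applied to one
rational function.
\item If a basic $q$--Serre relation failed, the lowest homogeneous component of
the error would be a lowest weight vector of positive weight for the adjoint
action of $\Lsl_2$ on the Yangian. That action is locally nilpotent, so there is
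no such vector.
\item Drinfeld's map $\imath$ is easily seen to be well defined and surjective,
and $\gr(\Phi)\circ\imath$ is the identity. Both maps are therefore bijective.
\end{enumerate}
We use without proof only the $q$--binomial theorem, the basic properties of
residues on $\mathbb P^1$ and, to identify $\J$ with the evaluation ideal,
Serre's presentation of $\g$.

\subsection{}

Several ingredients come from earlier work. The formulae \eqref{eq:Phi}, the
operators $\lambda_i^\pm$ and their action on $\gamma_j$ are those of
\cite{GTL1}, as are the computations in \S\ref{ss:QL123}, \S\ref{ss:QL4} and
\S\ref{ss:Drinfeld polys}, up to notation. Our residue calculation is a formal
counterpart of the contour integrals of \cite{GTL2}.

Regarding a Serre element as a lowest weight vector is a standard idea
\cite[Ch.~4]{J}. It is used on finite--dimensional representations in
\cite[App.~A]{GTL1}; the point here is to apply it to a leading term inside the
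Yangian. The local nilpotence we need is the one underlying the braid group
operators of \cite{GNW}. The generators $t_{i,r}$ and the reduction in
\S\ref{ss:all Serre} go back to Levendorskii \cite{L} (see also
\cite[\S2]{GTL2}).

Finally, the map $\imath$ is that of \cite{D1,GM}. For the Yangian double in
place of $\hloop$, analogues of parts (2) and (3) of Theorem \ref{th:main} were
proved for all symmetrisable Kac--Moody algebras by Wendlandt \cite{W}.

\subsection{Outline of the paper}

Section \ref{se:definitions} contains the definitions and the straightening
rule. In Section \ref{se:existence}, we check all relations but the $q$--Serre
relations, and prove parts (1) and (4)--(6) of Theorem \ref{th:main}. The
$q$--Serre relations are the subject of Section \ref{se:Serre}. Parts (2) and
(3) are proved in Section \ref{se:iso}.

\section{Quantum loop algebras and Yangians}\label{se:definitions}

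\subsection{}

We work over a field $\kk$ of characteristic zero, for example $\C$. Fix a
generalised Cartan matrix $(a_{ij})_{i,j\in\bfI}$ and positive integers $d_i$
with $d_ia_{ij}=d_ja_{ji}$. Set
\[q_i=e^{d_i\hbar/2},\qquad b_{ij}=b_{ji}=\hbar d_ia_{ij}/2,\qquad
[n]_{q_i}=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\]
so that $q_i^{a_{ij}}=e^{b_{ij}}$. Square brackets also denote the corresponding
Gaussian binomial coefficients.

\subsection{The quantum loop algebra \cite{D2}}

Take the free algebra on $X^+_{i,k}=E_{i,k}$, $X^-_{i,k}=F_{i,k}$ and $H_{i,k}$,
where $i\in\bfI$ and $k\in\Z$, and form power series in $\hbar$ over it. The
algebra $U=\hloop$ is the quotient by the $\hbar$--adically closed ideal
generated by the following relations.
\begin{itemize}
\item[(QL1)] $[H_{i,r},H_{j,s}]=0$.
\item[(QL2)] $[H_{i,0},X^\pm_{j,k}]=\pm a_{ij}X^\pm_{j,k}$.
\item[(QL3)] $[H_{i,r},X^\pm_{j,k}]=\pm\frac1r[ra_{ij}]_{q_i}X^\pm_{j,k+r}$ for
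$r\neq0$.
\item[(QL4)] $X^\pm_{i,k+1}X^\pm_{j,l}-e^{\pm b_{ij}}X^\pm_{i,k}X^\pm_{j,l+1}
=e^{\pm b_{ij}}X^\pm_{j,l}X^\pm_{i,k+1}-X^\pm_{j,l+1}X^\pm_{i,k}$.
\item[(QL5)] $[X^+_{i,k},X^-_{j,l}]=\delta_{ij}\,\Xi_{i,k+l}$.
\item[(QL6)] For $i\neq j$ and $m=1-a_{ij}$,
\[\sum_{\pi\in\Sym_m}\sum_{s=0}^m(-1)^s\qbin{m}{s}
X^\pm_{i,k_{\pi(1)}}\cdots X^\pm_{i,k_{\pi(s)}}X^\pm_{j,l}
X^\pm_{i,k_{\pi(s+1)}}\cdots X^\pm_{i,k_{\pi(m)}}=0.\]
\end{itemize}
In (QL5), $\Xi_{i,k}=(\psi_{i,k}-\phi_{i,k})/(q_i-q_i^{-1})$ is computed in
$\Q[H_{i,r}:r\in\Z][[\hbar]]$ from
\begin{align*}
\psi_i(z)&=\sum_{k\in\Z}\psi_{i,k}z^{-k}
=q_i^{H_{i,0}}\exp\Bigl((q_i-q_i^{-1})\sum_{s\geq1}H_{i,s}z^{-s}\Bigr),\\
\phi_i(z)&=\sum_{k\in\Z}\phi_{i,k}z^{-k}
=q_i^{-H_{i,0}}\exp\Bigl(-(q_i-q_i^{-1})\sum_{s\geq1}H_{i,-s}z^{s}\Bigr).
\end{align*}
In particular,
\begin{equation}\label{eq:Xi}
\Xi_{i,0}=[H_{i,0}]_{q_i}\qquad\text{and}\qquad\Xi_{i,k}\equiv H_{i,k}\mod\hbar.
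\end{equation}

\subsection{The Yangian \cite{D2}}

The $\kk[\hbar]$--algebra $Y=\Yhg$ has generators $x^\pm_{i,r}$ and $\xi_{i,r}$,
where $i\in\bfI$ and $r\in\N$, and the following relations. We write
$\{a,c\}=ac+ca$.
\begin{itemize}
\item[(Y1)] $[\xi_{i,r},\xi_{j,s}]=0$.
\item[(Y2)] $[\xi_{i,0},x^\pm_{j,s}]=\pm d_ia_{ij}x^\pm_{j,s}$.
\item[(Y3)] $[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]
=\pm b_{ij}\{\xi_{i,r},x^\pm_{j,s}\}$.
\item[(Y4)] $[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]
=\pm b_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\}$.
\item[(Y5)] $[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,\xi_{i,r+s}$.
\item[(Y6)] $\sum_{\pi\in\Sym_m}\ad(x^\pm_{i,r_{\pi(1)}})\cdots
\ad(x^\pm_{i,r_{\pi(m)}})\,x^\pm_{j,s}=0$ for $i\neq j$ and $m=1-a_{ij}$.
\end{itemize}
It is graded by $\deg\hbar=1$ and $\deg x^\pm_{i,r}=\deg\xi_{i,r}=r$. Put
$\wh Y=\prod_nY_n$ and $\wh Y_{\geq N}=\prod_{n\geq N}Y_n$.

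The subalgebras $U_\hbar(L\h)$, $U_\hbar(L\Lb_\pm)$ and $U_\hbar(L\Lsl_2^i)$ are
topologically generated by, respectively, all the $H$'s, all the $H$'s and
$X^\pm$'s, and all generators with first index $i$. The graded subalgebras
$Y_\hbar(\h)$, $Y_\hbar(\Lb_\pm)$ and $Y_\hbar(\Lsl_2^i)$ of $Y$ are defined in
the same way, and are completed by degree.

\subsection{The coefficient ring}

Let $P$ be the graded polynomial ring over $\kk[\hbar]$ on symbols $\xi_{i,r}$,
and $\wh P$ its completion by degree. By (Y1), there is a homomorphism
$\wh P\to\wh Y$, which we omit from the notation and do not assume to be
injective. All divisions by $\hbar$ in connection with $Y$ take place in the
domain $\wh P$, or in power series over it.

Set $\xi_i(u)=1+\hbar\sum_r\xi_{i,r}u^{-r-1}$. The $t_{i,r}$ of
\S\ref{ss:formulae} are elements of $P$ of degree $r$, and $t_{i,0}=\xi_{i,0}$.
Thus $B_i(r)\in\hbar\wh P$ for $r\in\Z$, and $\gamma_i(u)\in\hbar\wh P[[u]]$. In
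particular,
\begin{equation}\label{eq:constant}
g_i^\pm(u)\equiv1/d_i^\pm\mod\hbar
\end{equation}
for scalars $d_i^\pm\in\kk^\times$ with $d_i^+d_i^-=d_i$.

\subsection{The relations (Y4) and (Y5)}

Let $x=(x_r)$ and $y=(y_s)$ be any of the sequences $x_i^\pm,\xi_i$. For
$f\in\wh P[[u]]$ put $x[f]=\sum f_rx_r$. For $f=\sum f_{rs}u^rv^s\in\wh
P[[u,v]]$, put
\[(xy)[f]=\sum_{r,s}f_{rs}\,x_ry_s\qquad\text{and}\qquad
(xy)^\op[f]=\sum_{r,s}f_{rs}\,y_sx_r.\]
These sums converge in $\wh Y$. For all $i,j$, equal or not, and all $f$,
\begin{align}
(x_i^\pm x_j^\pm)[(u-v\mp b_{ij})f]
&=(x_i^\pm x_j^\pm)^\op[(u-v\pm b_{ij})f],\label{eq:Y4}\\
(x_i^+x_j^-)[f]-(x_i^+x_j^-)^\op[f]&=\delta_{ij}\,\xi_i[f(u,u)].\label{eq:Y5}
\end{align}
Indeed, for $f=u^rv^s$ these are (Y4) and (Y5), and both sides are continuous
and left $\wh P$--linear in $f$.

\subsection{The straightening rule}\label{ss:straight}

Define a $\kk[\hbar]$--algebra homomorphism $\lambda_j^\pm(v):P\to P[v]$ by
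\begin{equation}\label{eq:lambda}
\lambda_j^\pm(v)\,\xi_i(u)=\frac{u-v\mp b_{ij}}{u-v\pm b_{ij}}\;\xi_i(u),
\end{equation}
where the fraction is expanded in $u^{-1}$. It preserves degrees if $\deg v=1$,
and so extends to $\wh P\to\wh P[[v]]$. Taking logarithms in \eqref{eq:lambda}
gives
\begin{equation}\label{eq:lambda t}
\lambda_j^\pm(v)(\hbar t_{i,r})
=\hbar t_{i,r}\mp\frac{(v+b_{ij})^{r+1}-(v-b_{ij})^{r+1}}{r+1}.
\end{equation}

\begin{lem}
For $p\in\wh P$ and $f\in\wh P[[v]]$, we have
$x_j^\pm[f]\;p=x_j^\pm\bigl[f\cdot\lambda_j^\pm(v)(p)\bigr]$.
\end{lem}

\begin{pf}
Abbreviate $x=x_j^\pm$, $\lambda=\lambda_j^\pm(v)$ and $\beta=\pm b_{ij}$. The
$p$ for which the identity holds for all $f$ form a closed
$\kk[\hbar]$--subalgebra, so we may take $p=\xi_{i,r}$. We may also take
$f=v^s$. Clearing the denominator in \eqref{eq:lambda} gives
\[\lambda(\xi_{i,0})=\xi_{i,0}\mp d_ia_{ij},\qquad
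\lambda(\xi_{i,r+1})=(v-\beta)\lambda(\xi_{i,r})+\xi_{i,r+1}-(v+\beta)\xi_{i,r}.\]
The case $r=0$ is therefore (Y2). The step from $r$ to $r+1$ is (Y3), written as
\[x[v^s]\,\xi_{i,r+1}=x[v^s(v-\beta)]\,\xi_{i,r}
+x\bigl[v^s(\xi_{i,r+1}-(v+\beta)\xi_{i,r})\bigr].\qedhere\]
\end{pf}

\section{Existence of the homomorphism}\label{se:existence}

In this section, we show that the elements \eqref{eq:Phi} satisfy (QL1)--(QL5).
We then read off parts (1) and (4)--(6) of Theorem \ref{th:main}.

\subsection{}\label{th:existence}

Denote the right--hand sides of \eqref{eq:Phi} by $\HH_{i,r}\in\wh P$ and
$\X^\pm_{i,k}\in\wh Y$. Let $\Phi^0:\kk[H_{i,r}][[\hbar]]\to\wh P$ be the
continuous homomorphism with $H_{i,r}\mapsto\HH_{i,r}$.

\begin{thm}
The elements $\HH_{i,r},\X^\pm_{i,k}$ satisfy (QL1)--(QL6).
\end{thm}

Since $\hbar^n\wh Y\subset\wh Y_{\geq n}$, this implies that \eqref{eq:Phi}
defines a homomorphism $U\to\wh Y$. The proof occupies
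\S\ref{ss:QL123}--\S\ref{ss:QL5} and Section \ref{se:Serre}.

\subsection{Proof of (QL1)--(QL3)}\label{ss:QL123}

The relation (QL1) holds because $\wh P$ is commutative, and (QL2) follows from
(Y2). For $r\neq0$, \eqref{eq:lambda t} gives
\[\HH_{i,r}-\lambda_j^\pm(v)(\HH_{i,r})
=\pm\frac{e^{r(v+b_{ij})}-e^{r(v-b_{ij})}}{r(q_i-q_i^{-1})}
=\pm\frac{[ra_{ij}]_{q_i}}{r}\,e^{rv}.\]
By Lemma \ref{ss:straight}, the commutator of $\HH_{i,r}$ with $x_j^\pm[f]$ is
obtained by multiplying $f$ by this series. This is (QL3).

\subsection{}\label{ss:product}

Fix $i,j\in\bfI$, $k,l\in\Z$ and signs $\epsilon,\eta$, and set
\[f=e^{ku+lv}g_i^\epsilon(u)g_j^\eta(v),\qquad
D=G(u-v+b_{ij})-G(u-v-b_{ij}).\]
Since $G$ is even, $D$ changes sign when $u$ and $v$ are exchanged.

\begin{lem}
We have
\[\X^\epsilon_{i,k}\X^\eta_{j,l}
=(x_i^\epsilon x_j^\eta)\bigl[fe^{-\epsilon D/2}\bigr]\qquad\text{and}\qquad
\X^\eta_{j,l}\X^\epsilon_{i,k}
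=(x_i^\epsilon x_j^\eta)^\op\bigl[fe^{\eta D/2}\bigr].\]
\end{lem}

\begin{pf}
By definition,
$\gamma_i(u)=\sum_r\frac{\hbar t_{i,r}}{r!}(-\partial_u)^{r+1}G(u)$. Hence
\eqref{eq:lambda t} and Taylor's formula give
$\lambda_j^\eta(v)\gamma_i(u)=\gamma_i(u)+\eta D$. By symmetry,
$\lambda_i^\epsilon(u)\gamma_j(v)=\gamma_j(v)-\epsilon D$. Exponentiating,
\[\lambda_i^\epsilon(u)\,g_j^\eta(v)=g_j^\eta(v)e^{-\epsilon D/2},\qquad
\lambda_j^\eta(v)\,g_i^\epsilon(u)=g_i^\epsilon(u)e^{\eta D/2}.\]
In each product, now move the coefficients of the second factor to the left by
Lemma \ref{ss:straight}.
\end{pf}

\subsection{Proof of (QL4)}\label{ss:QL4}

Take $\eta=\epsilon$ and put $\beta=\epsilon b_{ij}$. By Lemma
\ref{ss:product}, the two sides of (QL4) are
\[(x_i^\epsilon x_j^\epsilon)\bigl[f\,(e^u-e^{v+\beta})e^{-\epsilon D/2}\bigr]
\qquad\text{and}\qquad
(x_i^\epsilon x_j^\epsilon)^\op\bigl[f\,(e^{u+\beta}-e^v)e^{\epsilon D/2}\bigr].\]
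Write $G_\pm=G(u-v\pm\beta)$, so that $\epsilon D=G_+-G_-$, and let
$C=e^{(u+v+\beta-G_+-G_-)/2}$. The identity
$e^a-e^c=(a-c)\,e^{(a+c)/2-G(a-c)}$ yields
\[(e^u-e^{v+\beta})e^{-\epsilon D/2}=(u-v-\beta)\,C,\qquad
(e^{u+\beta}-e^v)e^{\epsilon D/2}=(u-v+\beta)\,C.\]
The two sides are thus equal by \eqref{eq:Y4}, applied to $fC$.

\subsection{A residue formula}\label{ss:residue}

The definition of $\Phi^0$ gives
\begin{equation}\label{eq:psi phi}
\begin{split}
\Phi^0(\psi_i(z))&=\exp\Bigl(\tfrac12B_i(0)+\sum_{s\geq1}B_i(s)z^{-s}\Bigr),\\
\Phi^0(\phi_i(z))&=\exp\Bigl(-\tfrac12B_i(0)-\sum_{s\geq1}B_i(-s)z^{s}\Bigr).
\end{split}
\end{equation}

\begin{prop}
For every $k\in\Z$, the following holds in $\wh P$:
\[\Phi^0(\psi_{i,k}-\phi_{i,k})=\hbar\,\xi_i\bigl[e^{ku+\gamma_i(u)}\bigr].\]
\end{prop}

\begin{pf}
It is enough to work in $R=P/P_{\geq N}$ for each $N$. Over $R$, $\hbar$ is
nilpotent and $B_i$ is a polynomial divisible by $\hbar$. We may therefore
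define
\[\Psi(z)=\exp\bigl(B_i(-z\partial_z)\,\rho(z)\bigr)\in R\bigl[(z-1)^{-1}\bigr],
\qquad\text{where}\quad\rho(z)=\frac12+\frac1{z-1}.\]
The expansions of $\rho$ at $z=\infty$, at $z=0$, and at $z=1$ in the coordinate
$z=e^u$, are
\[\frac12+\sum_{s\geq1}z^{-s},\qquad-\frac12-\sum_{s\geq1}z^s,\qquad
\frac1u-G'(u).\]
By \eqref{eq:psi phi}, $\Psi$ expands to $\Phi^0(\psi_i(z))$ at $\infty$ and to
$\Phi^0(\phi_i(z))$ at $0$. Since
$B_i(-\partial_u)u^{-1}=\hbar\sum_rt_{i,r}u^{-r-1}=\log\xi_i(u)$, we also have
\[\Psi(e^u)=\xi_i(u)\,e^{\gamma_i(u)}\qquad\text{in }R((u)).\]
The form $z^{k-1}\Psi(z)\,dz$ has poles only at $\infty$, $0$ and $1$. Its
residues at the first two points are $-\Phi^0(\psi_{i,k})$ and
$\Phi^0(\phi_{i,k})$. As the three residues add up to zero,
\[\Phi^0(\psi_{i,k}-\phi_{i,k})
=\Res_{u=0}\;\xi_i(u)\,e^{ku+\gamma_i(u)}\,du
=\hbar\,\xi_i\bigl[e^{ku+\gamma_i(u)}\bigr].\qedhere\]
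\end{pf}

\subsection{Proof of (QL5)}\label{ss:QL5}

For $\epsilon=+$ and $\eta=-$, the same series $fe^{-D/2}$ occurs in both
formulae of Lemma \ref{ss:product}. Since $D$ vanishes at $u=v$, \eqref{eq:Y5}
gives
\[[\X^+_{i,k},\X^-_{j,l}]
=\delta_{ij}\,\frac{\hbar}{q_i-q_i^{-1}}\;
\xi_i\bigl[e^{(k+l)u+\gamma_i(u)}\bigr].\]
This equals $\delta_{ij}\Phi^0(\Xi_{i,k+l})$ by Proposition \ref{ss:residue}.

\subsection{Rationality and subalgebras}

The elements $\HH_{i,r}$ and the coefficients of $\gamma_i(u)$ are series in
$\hbar$ and the $\xi_{i,s}$, for that same $i$, with rational coefficients.
Parts (5) and (6) of Theorem \ref{th:main}, and the inclusion in part (4), are
therefore visible from \eqref{eq:Phi}. So is part (1), once one notes that
$\hbar/(q_i-q_i^{-1})$ lies in $d_i^{-1}(1+\hbar\Q[[\hbar]])$, and that its
square root lies in $d_i^{-1/2}\Q[[\hbar]]$.

\subsection{Drinfeld polynomials}\label{ss:Drinfeld polys}

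Fix $i$, and let $a_1,\ldots,a_n$ be variables of degree $1$. The highest weight
with Drinfeld polynomial $\prod_p(u-a_p)$ is the graded homomorphism
$\D:\kk[\hbar,\xi_{i,0},\xi_{i,1},\ldots]\to\kk[\hbar,a_1,\ldots,a_n]$ given by
\[\D(\xi_i(u))=\prod_{p=1}^n\frac{u-a_p+d_i\hbar}{u-a_p}.\]
We extend it to completions. The highest weight of $U$ with Drinfeld polynomial
$\prod_p(1-z/A_p)$ sends $\psi_i(z)$ and $\phi_i(z)$ to the expansions, at
$\infty$ and $0$, of
\begin{equation}\label{eq:hw}
\prod_{p=1}^n\frac{q_iz-q_i^{-1}A_p}{z-A_p}.
\end{equation}
The second assertion in part (4) of Theorem \ref{th:main} is the following.

\begin{prop}
$\D\circ\Phi^0$ is the highest weight \eqref{eq:hw} with $A_p=e^{a_p}$.
\end{prop}

\begin{pf}
Taking logarithms,
$\D(\hbar t_{i,r})=\sum_p\bigl(a_p^{r+1}-(a_p-d_i\hbar)^{r+1}\bigr)/(r+1)$.
Hence $\D(B_i(0))=nd_i\hbar$, and $\D(B_i(s))=\sum_pA_p^s(1-q_i^{-2s})/s$ for
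$s\neq0$. The two series \eqref{eq:psi phi} are thus sent to
\[\prod_pq_i\,\frac{1-q_i^{-2}A_p/z}{1-A_p/z}\qquad\text{and}\qquad
\prod_pq_i^{-1}\,\frac{1-q_i^{2}z/A_p}{1-z/A_p},\]
which are the two expansions of \eqref{eq:hw}.
\end{pf}

\section{Proof of the Serre relations}\label{se:Serre}

Fix $i\neq j$ and a sign $\pm$, and let $m=1-a_{ij}$. Let
$S(k_1,\ldots,k_m;l)\in\wh Y$ be the left--hand side of (QL6), evaluated on the
elements $\X^\pm$. We prove that it vanishes, first when all the $k$'s are zero
and then in general.

\subsection{The adjoint action of $\Lsl_2$}\label{ss:sl2}

By (Y2) and (Y5), the elements
\[\se=x^\pm_{i,0},\qquad\sff=d_i^{-1}x^\mp_{i,0},\qquad
\sh=\pm d_i^{-1}\xi_{i,0}\]
of $Y_0$ satisfy $[\se,\sff]=\sh$, $[\sh,\se]=2\se$ and $[\sh,\sff]=-2\sff$.

\begin{lem}
If $y\in Y$ satisfies $[\sff,y]=0$ and $[\sh,y]=wy$ for an integer $w>0$, then
$y=0$.
\end{lem}

\begin{pf}
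We first check that $\ad\se$ is locally nilpotent on $Y$. Since it is a
derivation, it suffices to do so on generators. By \eqref{eq:lambda t} and Lemma
\ref{ss:straight},
\[[t_{a,1},x^\epsilon_{c,s}]=\epsilon\,d_aa_{ac}\,x^\epsilon_{c,s+1}
\qquad(a,c\in\bfI,\ \epsilon=\pm).\]
Together with (Y5), this shows that the $x^+_{a,0}$, $x^-_{a,0}$ and $t_{a,1}$
generate $Y$ over $\kk[\hbar]$. A power of $\ad\se$ kills $x^\pm_{a,0}$, by (Y6)
if $a\neq i$ and trivially if $a=i$. Its cube kills $x^\mp_{a,0}$, by (Y5) and
(Y2). Its cube also kills $t_{a,1}$, because $[\se,t_{a,1}]$ is a multiple of
$x^\pm_{i,1}$ and $[\se,x^\pm_{i,1}]=\mp d_i\hbar\,\se^2$ by (Y4).

For $y$ as in the statement and $p\geq1$, the $\Lsl_2$ relations give
\[(\ad\sff)(\ad\se)^py=-p\,(w+p-1)\,(\ad\se)^{p-1}y.\]
Thus $(\ad\se)^py=0$ implies $(\ad\se)^{p-1}y=0$, and it follows that $y=0$.
\end{pf}

\subsection{The basic relations}\label{ss:basic Serre}

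\begin{prop}
$S(0,\ldots,0;l)=0$ for every $l\in\Z$.
\end{prop}

\begin{pf}
Write $E=\X^\pm_{i,0}$ and $F=\X^\mp_{i,0}$, and note that $\sh=\pm\HH_{i,0}$.
Define
\[y_0=\X^\pm_{j,l},\qquad y_{n+1}=Ey_n-q_i^{w_n}y_nE,\qquad
\text{where }w_n=1-m+2n.\]
By the $q$--binomial theorem,
$y_m=\sum_s(-1)^s\qbin{m}{s}E^{m-s}y_0E^s$, so that
$S(0,\ldots,0;l)=(-1)^mm!\,y_m$.

The relations (QL2) and (QL5), already proved, and \eqref{eq:Xi} give
\[[\sh,E]=2E,\qquad[\sh,y_n]=w_ny_n,\qquad[E,F]=[\sh]_{q_i},\qquad[y_0,F]=0.\]
Since $[\sh+w]_{q_i}-q_i^w[\sh]_{q_i}=[w]_{q_i}q_i^{-\sh}$, we get
\[[y_{n+1},F]=[w_n]_{q_i}\,y_nq_i^{-\sh}+E[y_n,F]-q_i^{w_n}[y_n,F]E.\]
Using $q_i^{-\sh}E=q_i^{-2}Eq_i^{-\sh}$, it follows by induction that
\[[y_{n+1},F]=\bigl([w_0]_{q_i}+\cdots+[w_n]_{q_i}\bigr)\,y_nq_i^{-\sh}.\]
The integers $w_0,\ldots,w_{m-1}$ are symmetric about $0$, so $[y_m,F]=0$.

Suppose that $y_m\neq0$, and let $y\in Y$ be its non--zero homogeneous component
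of lowest degree. By \eqref{eq:constant}, the degree zero component of $F$ is a
non--zero multiple of $\sff$. Hence $[\sff,y]=0$. Since $\sh$ has degree zero,
$[\sh,y]=w_my=(m+1)y$. This contradicts Lemma \ref{ss:sl2}.
\end{pf}

\subsection{The remaining relations}\label{ss:all Serre}

We show by induction on $p\leq m$ that $S(k_1,\ldots,k_p,0,\ldots,0;l)=0$ for all
$k_1,\ldots,k_p,l$. The case $p=0$ is Proposition \ref{ss:basic Serre}.

Assume the claim for some $p<m$, and apply $\ad\HH_{i,r}$ to it, with $r\neq0$.
By (QL3), the result is a sum of terms in each of which one argument of $S$ is
shifted by $r$. Those which shift one of $k_1,\ldots,k_p,l$ vanish by
assumption. Since $S$ is symmetric in its first $m$ arguments, the others add up
to
\[\pm(m-p)\,\frac{[2r]_{q_i}}{r}\;S(k_1,\ldots,k_p,r,0,\ldots,0;l)=0.\]
The coefficient is a unit of $\Q[[\hbar]]$, which gives the claim for $p+1$.
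This proves (QL6), and with it Theorem \ref{th:existence}.

\section{The isomorphism and Drinfeld's degeneration}\label{se:iso}

In this section, we construct Drinfeld's map $\imath:Y\to\gr_\J U$ and show that
$\gr(\Phi)$ is its inverse.

\subsection{The evaluation ideal}\label{ss:J}

Let $\J\subset U$ be the two--sided ideal generated by $\hbar$ and the
differences $X^\pm_{i,k}-X^\pm_{i,0}$ and $H_{i,k}-H_{i,0}$. Modulo $\J$,
(QL1)--(QL6) become the Chevalley--Serre relations. For semisimple $\g$, $\J$ is
thus the kernel of the evaluation $U\to U\g$ at $\hbar=0$, $z=1$.

By \eqref{eq:Xi} and (QL5), $H_{i,k}\equiv[X^+_{i,k},X^-_{i,0}]$ modulo $\hbar$.
Therefore $\J$ is already generated by $\hbar$ and the
$X^\pm_{i,k}-X^\pm_{i,0}$, and $U/\J$ is generated by the $X^\pm_{i,0}$.

For $f=\sum f_kz^k\in\kk[z^{\pm1}]$, write $X_i^\pm[f]=\sum f_kX^\pm_{i,k}$ and
$\Xi_i[f]=\sum f_k\Xi_{i,k}$.

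\begin{lem}
If $(z-1)^r$ divides $f$, then $X_i^\pm[f]$ and $\Xi_i[f]$ lie in $\J^r$.
\end{lem}

\begin{pf}
The element $T=H_{i,1}/[2]_{q_i}-H_{i,0}/2$ lies in $\J$, and (QL2)--(QL3) give
$[T,X_i^\pm[f]]=\pm X_i^\pm[(z-1)f]$ for every $f$. The claim for $X_i^\pm$
follows by induction on $r$. That for $\Xi_i$ then follows from
$\Xi_i[f]=[X_i^+[f],X^-_{i,0}]$.
\end{pf}

\subsection{}\label{ss:Y3}

The next observation saves us from checking (Y3).

\begin{lem}
In any $\kk[\hbar]$--algebra, the relations (Y4) and (Y5) imply (Y3).
\end{lem}

\begin{pf}
Let $R_{ij}(r,s)$ be the left--hand side of (Y3) minus its right--hand side. The
derivation $\pm[\,\cdot\,,x^\mp_{i,p}]$ sends $x^\pm_{j,s}$ to
$\delta_{ij}\xi_{i,s+p}$. Applying it to (Y4) gives
\[R_{ij}(r+p,s)+\delta_{ij}R_{ii}(s+p,r)=0.\]
This settles the case $i\neq j$. If $i=j$, the choice $r=s$ shows that
$R_{ii}(s+p,s)=0$, and the choice $p=0$ that $R_{ii}$ is antisymmetric. Hence
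$R_{ii}=0$.
\end{pf}

\subsection{Drinfeld's map}\label{ss:iota}

Regard $\gr_\J U=\bigoplus_n\J^n/\J^{n+1}$ as a $\kk[\hbar]$--algebra through
the class of $\hbar$ in $\J/\J^2$. Let $d_i^\pm$ be as in \eqref{eq:constant}.

\begin{prop}
There is a surjective homomorphism of graded $\kk[\hbar]$--algebras
$\imath:Y\to\gr_\J U$ such that
\[\imath(x^\pm_{i,r})=d_i^\pm X_i^\pm[(z-1)^r],\qquad
\imath(\xi_{i,r})=d_i\,\Xi_i[(z-1)^r]\qquad\text{in }\J^r/\J^{r+1}.\]
\end{prop}

In particular, $\imath$ sends $\xi_{i,0}$, $x^\pm_{i,0}$ and $x^\pm_{i,1}$ to the
classes of $d_iH_{i,0}$, $d_i^\pm X^\pm_{i,0}$ and
$d_i^\pm(X^\pm_{i,1}-X^\pm_{i,0})$. These are the values which define Drinfeld's
degeneration map in \cite[\S6.4]{GTL1}.

\begin{pf}
The formulae make sense by Lemma \ref{ss:J}. The relations (Y1), (Y2) and (Y5)
follow from (QL1), (QL2) and (QL5), since $\Xi_{i,0}\equiv H_{i,0}$ modulo $\J$
and $d_i^+d_i^-=d_i$.

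Put $A_r=X_i^\pm[(z-1)^r]$, $C_s=X_j^\pm[(z-1)^s]$ and $\beta=\pm b_{ij}$. Taking
linear combinations of (QL4), and using $z(z-1)^r=(z-1)^{r+1}+(z-1)^r$, gives
\[\bigl(A_{r+1}C_s-e^\beta C_sA_{r+1}\bigr)
-\bigl(e^\beta A_rC_{s+1}-C_{s+1}A_r\bigr)=(e^\beta-1)\{A_r,C_s\}.\]
Both sides lie in $\J^{r+s+1}$, and reducing modulo $\J^{r+s+2}$ yields (Y4).
The relation (Y3) then holds by Lemma \ref{ss:Y3}.

By multilinearity, (QL6) remains true with $A_{r_1},\ldots,A_{r_m},C_s$ in place
of $X^\pm_{i,k_1},\ldots,X^\pm_{i,k_m},X^\pm_{j,l}$. Modulo
$\J^{r_1+\cdots+r_m+s+1}$, the Gaussian binomials become ordinary ones. The
resulting relation is (Y6), as one sees by polarising the identity
$(\ad a)^mc=\sum_p(-1)^p\binom mp a^{m-p}ca^p$ in $a$.

Thus $\imath$ is a homomorphism. The algebra $\gr_\J U$ is generated by $U/\J$
and the classes in $\J/\J^2$ of generators of the ideal $\J$. By \S\ref{ss:J},
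it is therefore generated by the classes of $X^\pm_{i,0}$, $\hbar$ and
$X^\pm_{i,k}-X^\pm_{i,0}$. Since $z^k-1\equiv k(z-1)$ modulo $(z-1)^2$, Lemma
\ref{ss:J} shows that the last of these is a multiple of
$\imath(x^\pm_{i,1})$. Hence $\imath$ is surjective.
\end{pf}

\subsection{The isomorphism}

The following result gives parts (2) and (3) of Theorem \ref{th:main}, and so
completes its proof.

\begin{thm}
The homomorphism $\Phi$ maps $\J^n$ into $\wh Y_{\geq n}$. The maps
$\gr(\Phi):\gr_\J U\to Y$ and $\imath$ are mutually inverse, and $\Phi$ induces
an isomorphism $\varprojlim U/\J^n\to\wh Y$.
\end{thm}

\begin{pf}
The elements $\hbar$ and
$\Phi(X^\pm_{i,k}-X^\pm_{i,0})=x_i^\pm[(e^{ku}-1)g_i^\pm(u)]$ lie in
$\wh Y_{\geq1}$, which proves the first assertion. By \eqref{eq:constant},
\[\Phi\bigl(d_i^\pm X_i^\pm[(z-1)^r]\bigr)
=x_i^\pm\bigl[(e^u-1)^r\,d_i^\pm g_i^\pm(u)\bigr]
\equiv x^\pm_{i,r}\mod\wh Y_{\geq r+1}.\]
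The $x^\pm_{i,r}$ generate $Y$ over $\kk[\hbar]$, so $\gr(\Phi)\circ\imath$ is
the identity. As $\imath$ is surjective, it is bijective with inverse
$\gr(\Phi)$. By induction on $n$, each map $U/\J^n\to\wh Y/\wh Y_{\geq n}$ is
then bijective, and so is their inverse limit.
\end{pf}

\begin{thebibliography}{GTL2}

\bibitem[BT]{BT}
M.~Bershtein and A.~Tsymbaliuk, \emph{Homomorphisms between different quantum
toroidal and affine Yangian algebras}, J. Pure Appl. Algebra \textbf{223}
(2019), 867--899. arXiv:1512.09109.

\bibitem[D1]{D1}
V.~G. Drinfeld, \emph{Quantum groups}, Proceedings of the International Congress
of Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem[D2]{D2}
V.~G. Drinfeld, \emph{A new realization of Yangians and quantized affine
algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[GTL1]{GTL1}
S.~Gautam and V.~Toledano Laredo, \emph{Yangians and quantum loop algebras},
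Selecta Math. (N.S.) \textbf{19} (2013), 271--336. arXiv:1012.3687.

\bibitem[GTL2]{GTL2}
S.~Gautam and V.~Toledano Laredo, \emph{Yangians, quantum loop algebras and
abelian difference equations}, J. Amer. Math. Soc. \textbf{29} (2016),
775--824. arXiv:1310.7318.

\bibitem[GM]{GM}
N.~Guay and X.~Ma, \emph{From quantum loop algebras to Yangians}, J. Lond. Math.
Soc. (2) \textbf{86} (2012), 683--700.

\bibitem[GNW]{GNW}
N.~Guay, H.~Nakajima and C.~Wendlandt, \emph{Coproduct for Yangians of affine
Kac--Moody algebras}, Adv. Math. \textbf{338} (2018), 865--911.
arXiv:1701.05288.

\bibitem[J]{J}
J.~C. Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in
Mathematics \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[L]{L}
S.~Z. Levendorskii, \emph{On generators and defining relations of Yangians},
J. Geom. Phys. \textbf{12} (1993), 1--11.

\bibitem[W]{W}
C.~Wendlandt, \emph{The formal shift operator on the Yangian double},
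arXiv:2008.10590.

\end{thebibliography}

\end{document}
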